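\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\real}{\mathbb{R}}
\newcommand{\natu}{\mathbb{N}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\bsc}{\boldsymbol{c}}
\newcommand{\bsg}{\boldsymbol{g}}
\newcommand{\bsh}{\boldsymbol{h}}
\newcommand{\bsk}{\boldsymbol{k}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsX}{\boldsymbol{X}}
\newcommand{\bsY}{\boldsymbol{Y}}
\newcommand{\bsell}{\boldsymbol{\ell}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\bsone}{\boldsymbol{1}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\wal}{\mathrm{wal}}

\begin{document}
\title{Confidence intervals from randomized nets for integrands of finite smoothness}
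\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linearly scrambled digital nets integrate at a rate that adapts to the smoothness of the integrand. Confidence intervals with such rates have so far been justified only for certain infinitely differentiable integrands. We establish them for integrands of finite smoothness, including singular and discontinuous ones. The main result is a finite-sample bound for square-integrable integrands and arbitrary base-2 digital nets. Unless the error of best sparse Walsh approximation stalls, the mean and the Student statistic of polylogarithmically many replicates behave as if the errors carried independent random signs. Quantiles of batch means therefore give intervals with asymptotically exact coverage and nearly optimal length, without knowledge of the smoothness. We verify the hypothesis for almost every function in the usual Sobolev and H\"older spaces, for algebraic point singularities, and, in dimension at least four, for jumps and kinks along almost every smooth hypersurface. We also give conditions under which batching is unnecessary, and conditions under which the limit law is symmetric stable.
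\end{abstract}

\section{Introduction}

Randomized quasi-Monte Carlo (QMC) estimates $\mu=\int_{[0,1]^s}f(\bsx)\rd\bsx$ by the average $\hat\mu$ of $f$ over $n$ random points that fill the cube evenly. A common default \cite{owensurvey} is a Sobol' net with the random linear scrambling of Matou\v{s}ek \cite{matousek}. This scrambling adapts to the integrand. If $f$ has dominating mixed smoothness $\alpha$, the typical error is $O(n^{-\alpha-1/2+\varepsilon})$, although $\alpha$ is not an input \cite{panauto}; see \cite{superpoly,yezhupan} for related results.

To benefit from this accuracy, a user needs an interval of comparable length that contains $\mu$ with known probability. The central limit theorem is of little help, because for smooth $f$ the variance of $\hat\mu$ is dominated by outliers too rare to be seen. Simulations nevertheless find nearly symmetric errors and reliable Student intervals \cite{lecuyer}. Owen \cite{owenerror} has suggested that symmetry could justify intervals without a central limit theorem or a consistent variance estimate.

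Pan \cite{pan} obtained the first result of this kind. He proved that $\mu$ is asymptotically a median of $\hat\mu$, so that sample quantiles of independent replicates form valid intervals. His theorem covers infinitely differentiable integrands that satisfy growth and nondegeneracy conditions. For linear scrambling it also needs a rank condition, which he verifies for most, but not for any prescribed, generating matrices. He leaves finite smoothness open and identifies the obstacle: the Walsh frequencies that then matter satisfy many linear relations, so their random signs are dependent. He also asks for the limiting distribution of the error.

Other approaches do not reach the adaptive rate. Nakayama and Tuffin \cite{nakayama} justify normal intervals by letting the number of replicates grow like a power of $n$. Empirical Bernstein intervals \cite{jain} are valid in finite samples, but need known bounds on $f$ and cannot shrink faster than the reciprocal of the total sample size. Loh's central limit theorem \cite{loh} concerns nested scrambling, whose error does not improve beyond $n^{-3/2}$. Higher order scrambled nets \cite{dick} take $\alpha$ as an input. Pan and Owen \cite{skew} bound the skewness under linear scrambling, but skewness is measured on the scale of the standard deviation, which can far exceed the typical error.

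We treat finite smoothness by averaging the replicates in batches of slowly growing size $R$. Our hypothesis is that $f$ has \emph{order} $\beta>0$. Roughly, this means that its best $K$-term Walsh approximation has $L^2$ error $K^{-\beta}$ up to logarithmic factors (Definition~\ref{def:order}). The following theorem summarizes Corollary~\ref{cor:asymp} and Theorem~\ref{thm:examples}.

\begin{theorem}\label{thm:short}
Use random linear scrambling of any base-2 digital $(t,m,s)$-nets with bounded $t$, such as Sobol' nets, or use complete random designs. Let $n=2^m$ and $R=2^{\lceil\sqrt m\rceil}$. Fix $1\le\ell<u\le r$, and let $\bar\mu^{(1)}\le\dots\le\bar\mu^{(r)}$ be the ordered means of $r$ independent batches of $R$ replicates. If $f$ has order $\beta$, then
$$\lim_{m\to\infty}\Pr\bigl(\mu\in[\bar\mu^{(\ell)},\bar\mu^{(u)}]\bigr)=2^{-r}\sum_{i=\ell}^{u-1}\binom ri,$$
and the interval has length $O_p((nR)^{-\beta-1/2+\varepsilon})$ for every $\varepsilon>0$. The hypothesis holds for
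\begin{itemize}
\item almost every function of isotropic smoothness $\alpha$, with $\beta=\alpha/s$, and of mixed smoothness $\alpha\in\natu$, with $\beta=\alpha$;
\item every singularity $|\bsx-\bsx^*|^\gamma$ with noninteger $\gamma>-s/2$, with $\beta=\gamma/s+1/2$;
\item jumps and kinks along almost every smooth hypersurface if $s\ge4$, with $\beta=1/(2s)$ and $\beta=3/(2s)$ respectively.
\end{itemize}
\end{theorem}

The procedure does not depend on $\beta$, and on the smoothness classes above no randomized algorithm has a better exponent than $\beta+1/2$ \cite{novak}. For a given $f$, a power of $\log n$ suffices for $R$. The same analysis shows that the ordinary Student interval of $2.42$ standard errors has asymptotic coverage at least $95\%$. Neither the growth of $R$ nor the hypothesis on $f$ can simply be dropped (Remark~\ref{rmk:sharp}).

The proof does not try to exclude linear relations among frequencies. We show instead that when a replicate has an unusually large error, the frequencies responsible almost always share one binary digit. Flipping that digit of the random shift reverses all their signs at once. This requires no rank condition on the net.

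Section~\ref{sec:back} fixes notation. Section~\ref{sec:main} proves the finite-sample bound and its consequences for coverage, and Section~\ref{sec:examples} verifies the hypothesis. Section~\ref{sec:single} shows that batching can be omitted for almost every path of a Mat\'ern process, and determines the limit law under complete random designs. Section~\ref{sec:disc} discusses what remains open.

\section{Background and notation}\label{sec:back}

We mostly follow the notation of \cite{pan}. Let $\natu_0=\natu\cup\{0\}$, $\natu_*^s=\natu_0^s\setminus\{\bszero\}$ and $1{:}s=\{1,\dots,s\}$. We write $a\lesssim b$ if $a$ is at most a constant times $b$, and $a\asymp b$ if also $b\lesssim a$. The vector of binary digits of an integer $k$ or of $x\in[0,1)$ is $\vec k$ or $\vec x$, and arithmetic on such vectors is modulo $2$. Digitwise addition is $\oplus$. Throughout, $f\in L^2([0,1]^s)$.

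\subsection{Digital nets and randomization}

Let $n=2^m$. Given matrices $C_j\in\{0,1\}^{\infty\times m}$ and independent shifts $\vec D_j$ with independent uniform bits, define
$$\vec x_{ij}=C_j\vec i+\vec D_j\quad(0\le i<n,\ j\in1{:}s),\qquad \hat\mu=\frac1n\sum_{i=0}^{n-1}f(\bsx_i).$$
We work in infinite precision. In a \textbf{complete random design} (CRD), all entries of the $C_j$ are independent uniform bits. In \textbf{random linear scrambling} (RLS), $C_j=M_j\mathcal C_j$. The $M_j\in\{0,1\}^{\infty\times m}$ are independent and lower triangular, with unit diagonal and independent uniform bits below it. The fixed matrices $\mathcal C_j\in\{0,1\}^{m\times m}$ generate a $(t,m,s)$-net: if $\sum_jq_j\le m-t$, the first $q_j$ rows of the matrices $\mathcal C_j$ are together linearly independent. In asymptotic statements $s$ is fixed and $t$ is bounded.

To treat both schemes together, set
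$$(\Gamma,\Lambda,\theta)=\begin{cases}(1,\ 1,\ 1)&\text{for CRD},\\ \bigl(2^{t+s},\ (2m+2)^s,\ 1/(2s-1)\bigr)&\text{for RLS},\end{cases}$$
and put $t=0$ for CRD.

\subsection{Fourier--Walsh decomposition}

Let $\hat f(\bsk)$ be the coefficients of $f$ in the orthonormal basis $\wal_{\bsk}(\bsx)=(-1)^{\sum_j\vec k_j^\tran\vec x_j}$, $\bsk\in\natu_0^s$. The error is
\begin{equation}\label{eqn:decomp}
\hat\mu-\mu=\sum_{\bsk\in\natu_*^s}Z(\bsk)S(\bsk)\hat f(\bsk),
\end{equation}
where $Z(\bsk)=\bsone\{\sum_j\vec k_j^\tran C_j=\bszero\}$ and $S(\bsk)=(-1)^{\sum_j\vec k_j^\tran\vec D_j}$ \cite{superpoly}. This identity extends from Walsh polynomials to $L^2$, in mean square, because each $\bsx_i$ is uniform. The signs $S(\bsk)$ are centered, orthonormal and independent of the matrices. Hence the error has variance $\sum_{\bsk}\pi_{\bsk}\hat f(\bsk)^2$, where $\pi_{\bsk}=\Pr(Z(\bsk)=1)$. We call $\bsk\ne\bszero$ \emph{active} if $\pi_{\bsk}>0$.

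We identify $\bsk$ with its set of \emph{digits}, the pairs $(j,\ell)$ such that bit $\ell$ of $k_j$ is $1$. Let $\lceil k\rceil$ be the position of the leading bit of $k$, with $\lceil0\rceil=0$. The block $B_{\bsell}=\{\bsk:\lceil k_j\rceil=\ell_j\text{ for all }j\}$ has $2^{|\bsell|_-}$ elements, where $|\bsell|_-=\sum_j\max(\ell_j-1,0)$. Write $B_{J,s'}$ for the block with $\ell_j=J$ for $j\le s'$ and $\ell_j=0$ for $j>s'$.

Under CRD, $\pi_{\bsk}=1/n$ and the $Z(\bsk)$ are pairwise independent. Under RLS, if $\lceil k\rceil=\ell\ge1$, then given the first $\ell-1$ rows of $M_j$, the vector $\vec k^\tran M_j$ has the distribution of row $\ell$. This has two consequences, both used in \cite{skew}.
\begin{itemize}
\item[(R1)] If $\lceil k\rceil\ne\lceil h\rceil$, then $\vec k^\tran C_j$ and $\vec h^\tran C_j$ are independent.
\item[(R2)] For $\bsk\in B_{\bsell}$, the vector $\sum_j\vec k_j^\tran C_j$ is uniform on $\sum_{j:1\le\ell_j\le m}\mathcal C_j(\ell_j,:)+H_{\bsell}$. Here $H_{\bsell}$ is the span of the rows $\mathcal C_j(i,:)$ with $i<\ell_j$, and $\dim H_{\bsell}\ge\min(m-t,|\bsell|_-)$.
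\end{itemize}

\begin{lemma}\label{lem:basic}
The following hold under either scheme.
\begin{itemize}
\item[(a)] If $\bsk$ is active, then $1/n\le\pi_{\bsk}\le\Gamma/n$.
\item[(b)] If $s'(J_0-1)\ge m$, then for some $J\in\{J_0,\dots,J_0+t\}$ all of $B_{J,s'}$ is active.
\item[(c)] If $\bsk$ is active and $T\subseteq\natu_*^s$ is finite, then
$$\e\Bigl[\sum_{\bsk'\in T}Z(\bsk')\Bigm|Z(\bsk)=1\Bigr]\le\Lambda+\Gamma|T|/n.$$
\end{itemize}
\end{lemma}

\begin{proof}
All three claims are immediate for CRD, so consider RLS.

(a) By (R2), an active $\bsk\in B_{\bsell}$ has $\pi_{\bsk}=2^{-\dim H_{\bsell}}$. The net property forces $\sum_j\ell_j>m-t$, so $m-t-s\le\dim H_{\bsell}\le m$.

(b) If $B_{J,s'}$ is inactive, then $\sum_{j\le s'}\mathcal C_j(J,:)$ lies outside the corresponding space $H_{\bsell}$. The dimension of that space therefore increases when $J$ is replaced by $J+1$. It is at least $m-t$ at $J_0$, so it increases at most $t$ times.

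(c) Condition on the vectors $\vec k_j^\tran C_j$, $j\in1{:}s$, which determine $Z(\bsk)$. For $\bsk'\in T$, let $I=\{j:\lceil k'_j\rceil=\lceil k_j\rceil\}$. Put $h_j=k_j'\oplus k_j$ for $j\in I$ and $h_j=k_j'$ otherwise. Each $h_j$ is zero or has $\lceil h_j\rceil\ne\lceil k_j\rceil$. By (R1), the conditioning does not change the law of $\sum_j\vec h_j^\tran C_j$. Now $Z(\bsk')=1$ means that this vector equals $\sum_{j\in I}\vec k_j^\tran C_j$. If $\bsh\in B_{\bsell}$, this has conditional probability at most $2^{-\min(m-t,|\bsell|_-)}$.

The $\bsk'$ with $|\bsell|_-\ge m-t$ contribute at most $2^t|T|/n$ in total. For the others there are at most $2^s(m+1)^s$ pairs $(I,\bsell)$. Each pair accounts for at most $2^{|\bsell|_-}$ frequencies, and so contributes at most $1$.
\end{proof}

\subsection{Sparse Walsh approximation}

Let $\sigma(K)$ be the $\ell^2$ norm of $(\hat f(\bsk))_{\bsk\ne\bszero}$ after deleting the $K$ entries of largest modulus. Define $\sigma_m(K)$ in the same way from the active frequencies alone. Then $\sigma_m(K)\le\sigma(K)$, with equality under CRD.

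\begin{definition}\label{def:order}
The integrand $f$ has \textbf{order} $\beta>0$ if there is an $A\ge0$ such that, for all large $K$ and $m$,
$$\sigma(K)\lesssim K^{-\beta}(\log K)^A\qquad\text{and}\qquad\sigma_m(n)\gtrsim n^{-\beta}m^{-A}.$$
\end{definition}

This is an analogue of the self-similarity conditions used for adaptive confidence sets \cite{ginenickl,szabo}. It is also related to the cone condition of \cite{cone}, but it prescribes no ordering of the coefficients, and its constants do not enter the algorithm. The upper bound follows from smoothness by familiar arguments; compare \cite{dick,panauto}.

\begin{lemma}\label{lem:sparse}
Let $\mathcal F$ be one of the following classes.
\begin{itemize}
\item[(a)] For fixed $d$ and $\beta$, the functions with $\|f\|_2\le1$ such that for every $J$ there is a $P_J$, polynomial of degree less than $d$ on each dyadic cube of side $2^{-J}$, with $\|f-P_J\|_2\le2^{-s\beta J}$.
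\item[(b)] For $\beta=\alpha\in\natu$, the unit ball of $H^\alpha_{\mathrm{mix}}$, the space of functions whose derivatives of order at most $\alpha$ in each variable lie in $L^2$.
\end{itemize}
Then there are a constant $A$ and sets $T_K$ with $|T_K|\le K$ such that $\sum_{\bsk\notin T_K}\hat f(\bsk)^2\lesssim K^{-2\beta}(\log K)^{A}$, uniformly over $f\in\mathcal F$ and $K\ge2$.
\end{lemma}

Appendix~\ref{app:sparse} contains the proof. Up to a constant factor, class (a) with $\beta=\alpha/s$ and $d>\alpha$ contains the unit balls of the Sobolev space $H^\alpha$ and the H\"older space $C^\alpha$.

\section{Proof of main results}\label{sec:main}

Let $\bsX=(X_1,\dots,X_R)$ be the errors of $R$ independent replicates. Let $\bsX^*=(\epsilon_1X_1,\dots,\epsilon_RX_R)$, where the $\epsilon_i$ are further independent uniform signs. We compare the two vectors through
$$G_z(\bsy)=\sum_{i=1}^Ry_i-z\|\bsy\|_2,\qquad z\in\real.$$
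The case $z=0$ governs the batch mean, and the other cases govern Student's statistic.

We first treat a finite part of the sum \eqref{eqn:decomp}. Fix a set $T$ of at most $Kn$ active frequencies and real numbers $c_{\bsk}$. Put $w_{\bsk}=\min(1,c_{\bsk}^2)$ and
$$Y=\sum_{\bsk\in T}Z(\bsk)S(\bsk)c_{\bsk},\qquad W=\sum_{\bsk\in T}Z(\bsk)w_{\bsk},\qquad\nu=\sum_{\bsk\in T}Z(\bsk).$$
Assume that $\delta=\e W$ lies in $(0,1]$, and let $L=\Lambda+\Gamma K$. Lemma~\ref{lem:basic}(c) gives
\begin{equation}\label{eqn:nu}
\e[\nu\mid Z(\bsk)=1]\le L\qquad\text{for }\bsk\in T.
\end{equation}
We write $\e_D$ for expectation over the shifts with the matrices fixed. There are three steps.
\begin{itemize}
\item \textbf{Step 1}: when $W$ is large, nearly all of it comes from frequencies with a common digit.
\item \textbf{Step 2}: odd functions of $Y$ have expectation much smaller than $\delta$.
\item \textbf{Step 3}: a randomly signed sum of $R$ copies of $Y$ is spread over a range of order $\sqrt{R\delta}$.
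\end{itemize}
We then choose $\delta$ slightly larger than $1/R$ and randomize the signs of the replicates one at a time.

\subsection{Proof of Step 1}

Let $W^\circ$ be the weight left after removing all frequencies that contain the best single digit:
$$W^\circ=\min_{(j,\ell)}\ \sum_{\bsk\in T:\,(j,\ell)\notin\bsk}Z(\bsk)w_{\bsk}.$$

\begin{lemma}\label{lem:digit}
$\e\min(1,WW^\circ)\le\Lambda\delta^{1+\theta}$.
\end{lemma}

\begin{proof}
Under CRD, use $W^\circ\le W-\max_{\bsk}Z(\bsk)w_{\bsk}$. This gives $WW^\circ\le\sum_{\bsk\ne\bsk'}Z(\bsk)Z(\bsk')w_{\bsk}w_{\bsk'}$, whose mean is at most $\delta^2$.

Under RLS, fix $j$ and write $W=\sum_{\ell\ge0}W_\ell$, where $W_\ell$ collects the terms with $\lceil k_j\rceil=\ell$. For $\ell\ge1$ all these frequencies contain the digit $(j,\ell)$. Thus $W^\circ\le W-\max_{\ell\ge1}W_\ell$ and
$$WW^\circ\le W^2-\sum_{\ell\ge1}W_\ell^2=W_0^2+\sum_{\ell\ne\ell'}W_\ell W_{\ell'}.$$
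Condition on $M_{-j}=(M_i)_{i\ne j}$. Then $W_0$ is constant, and by (R1) the $W_\ell$ are uncorrelated. Therefore
$$\e[WW^\circ\mid M_{-j}]\le\lambda_j^2,\qquad\text{where }\lambda_j=\e[W\mid M_{-j}].$$
If $s=1$, then $\lambda_1=\delta$ and we are done.

For $s\ge2$, the event $E_j=\{\lambda_j>\delta^\theta\}$ does not depend on $M_j$, and $\Pr(E_j)\le\delta^{1-\theta}$ by Markov's inequality. The Loomis--Whitney inequality for product measures \cite{finner} gives
$$\Pr\Bigl(\bigcap_{j=1}^sE_j\Bigr)\le\prod_{j=1}^s\Pr(E_j)^{1/(s-1)}\le\delta^{(1-\theta)s/(s-1)}=\delta^{1+\theta}.$$
Since $\e[\lambda_j^2\bsone\{E_j^c\}]\le\delta^{1+\theta}$, we conclude that
$$\e\min(1,WW^\circ)\le\Pr\Bigl(\bigcap_jE_j\Bigr)+\sum_j\e[WW^\circ\bsone\{E_j^c\}]\le(s+1)\delta^{1+\theta}.$$
Finally, $s+1\le\Lambda$.
\end{proof}

\subsection{Proof of Step 2}

\begin{lemma}\label{lem:odd}
If $\psi\in C^3(\real)$ is odd and $|\psi|,|\psi'|,|\psi'''|\le1$, then $|\e\psi(Y)|\le2L^{1/2}\delta^{1+\theta/6}$.
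\end{lemma}

\begin{proof}
Fix the matrices and a digit $(j,\ell)$ that attains $W^\circ$. Let $Y^\circ$ be the part of $Y$ from frequencies without this digit. Flipping bit $\ell$ of $\vec D_j$ negates $Y-Y^\circ$, so $\e_D\psi(Y-Y^\circ)=0$. If $W^\circ<1$, every term present in $Y^\circ$ has $w_{\bsk}=c_{\bsk}^2$, so $\e_D(Y^\circ)^2=W^\circ$. The bounds on $\psi$ and $\psi'$ now give
\begin{equation}\label{eqn:large}
|\e_D\psi(Y)|\le\min(1,W^\circ)^{1/2}.
\end{equation}
If $W<1$, then $\e_DY^2=W$, and $Y^2\le\nu W$ by Cauchy--Schwarz. Since $\e_DY=0$ and $|\psi(y)-\psi'(0)y|\le|y|^3$, in this case also
\begin{equation}\label{eqn:small}
|\e_D\psi(Y)|\le\nu^{1/2}W^{3/2}.
\end{equation}

Let $\eta=\delta^{\theta/3}\le1$. On the event $W\ge\eta$ we have $\min(1,W^\circ)\le\min(1,WW^\circ)/\eta$. By \eqref{eqn:large}, Cauchy--Schwarz and Lemma~\ref{lem:digit}, this event contributes at most
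$$(\delta/\eta)^{1/2}(\Lambda\delta^{1+\theta}/\eta)^{1/2}=\Lambda^{1/2}\delta^{1+\theta/6}.$$
By \eqref{eqn:small} and \eqref{eqn:nu}, the event $W<\eta$ contributes at most
$$\eta^{1/2}\e[W\nu^{1/2}]=\eta^{1/2}\sum_{\bsk\in T}\pi_{\bsk}w_{\bsk}\e[\nu^{1/2}\mid Z(\bsk)=1]\le L^{1/2}\delta^{1+\theta/6}.$$
Adding the two contributions proves the claim.
\end{proof}

\subsection{Proof of Step 3}

We use Esseen's concentration inequality \cite{esseen} in the following form. For independent symmetric random variables $\xi_i$, and for $\lambda>0$ and $\rho\ge0$,
\begin{equation}\label{eqn:esseen}
\sup_x\Pr\Bigl(\Bigl|\sum_i\xi_i-x\Bigr|\le\rho\Bigr)\lesssim\frac{\rho+\lambda}{\bigl(\sum_i\e\min(\xi_i^2,\lambda^2)\bigr)^{1/2}},
\end{equation}
with an absolute constant.

\begin{lemma}\label{lem:anti}
Let $\bsY$ consist of $R$ independent copies of $Y$, and let $\bsY^*=(\epsilon_iY_i)_i$. For all $z,x\in\real$ and $\rho\ge0$, with an absolute constant,
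$$\Pr(|G_z(\bsY^*)-x|\le\rho)\lesssim(\rho+L)/\sqrt{R\delta}.$$
\end{lemma}

\begin{proof}
Fix the matrices and suppose that $W>0$ and $\nu\le2L$. Let $Q=\e_DY^2$, so that $Q\ge W$ and $Y^2\le\nu Q$. Then
$$\e_D\min(Y^2,4L^2)\ge Q\min\Bigl(1,\frac{4L^2}{\nu Q}\Bigr)\ge\min(Q,\nu)\ge W.$$
By \eqref{eqn:nu} and Markov's inequality, it follows that
$$\e\min(Y^2,4L^2)\ge\sum_{\bsk\in T}\pi_{\bsk}w_{\bsk}\Pr(\nu\le2L\mid Z(\bsk)=1)\ge\delta/2.$$
So $V=\sum_i\min(Y_i^2,4L^2)$ has mean at least $R\delta/2$ and variance at most $4L^2\e V$. Chebyshev's inequality gives
$$\Pr(V<R\delta/4)\le\min\bigl(1,32L^2/(R\delta)\bigr)\le6L/\sqrt{R\delta}.$$
On the complementary event, condition on $\bsY$. This fixes $\|\bsY^*\|_2$, and \eqref{eqn:esseen} applies to $\xi_i=\epsilon_iY_i$ with $\lambda=2L$.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $f\in L^2([0,1]^s)$ satisfy $\sigma_m(n)>0$, and let $K,R\in\natu$. Under CRD, or under RLS of any digital $(t,m,s)$-net, put
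\begin{equation}\label{eqn:E}
\mathcal E=\frac{\Lambda+\Gamma K}{R^{\theta/20}}+\Bigl(\Gamma\,\frac{\sigma_m(Kn)^2}{\sigma_m(n)^2}\Bigr)^{1/3}.
\end{equation}
Then for all $z,x\in\real$,
$$\bigl|\Pr(G_z(\bsX)\le x)-\Pr(G_z(\bsX^*)\le x)\bigr|\le A_z\mathcal E,$$
where $A_z$ depends only on an upper bound for $|z|$. The same holds if either or both events are defined by a strict inequality.
\end{theorem}

\begin{proof}
Implied constants here depend only on a bound for $|z|$. Let $\xi$ be the second term of \eqref{eqn:E}. We may assume $\xi\le1/2$.

\emph{Choice of scale.} Let $T$ index the $Kn$ active nonzero coefficients of largest modulus, or all of them if there are fewer. Since $\sigma_m(n)>0$, we have $|T|\ge n$ and $\sum_T\pi_{\bsk}\ge1$. Set $\delta=R^{-1+\theta/10}$. By continuity there is a $\tau>0$ with
$$\sum_{\bsk\in T}\pi_{\bsk}\min\bigl(1,\hat f(\bsk)^2/\tau^2\bigr)=\delta.$$
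We apply Steps 1--3 with $c_{\bsk}=\hat f(\bsk)/\tau$. Because $\pi_{\bsk}\ge1/n$, at most $n$ of the $|c_{\bsk}|$ exceed $1$. Consequently
\begin{equation}\label{eqn:scale}
\tau^2\delta\ge\frac{\sigma_m(n)^2-\sigma_m(Kn)^2}{n}\ge\frac{\sigma_m(n)^2}{2n}.
\end{equation}

\emph{Truncation.} Write $X_i/\tau=Y_i+Y_i'$, where $Y_i$ is the contribution of $T$. The $Y_i'$ are independent and centered. By \eqref{eqn:scale}, their variance is at most $\Gamma\sigma_m(Kn)^2/(n\tau^2)\le2\xi^3\delta$. Hence $G_z(\bsX/\tau)-G_z(\bsY)$ and $G_z(\bsX^*/\tau)-G_z(\bsY^*)$ have second moments at most $2(1+|z|)^2\xi^3R\delta$. Both are therefore at most $\xi\sqrt{R\delta}$ in modulus, except with probability $O(\xi)$.

\emph{Randomizing the signs.} Fix a smooth $h:\real\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $x\in\real$, let
$$H(\bsy)=h\Bigl(\sum_iy_i-z\sqrt{1+\|\bsy\|_2^2}-x\Bigr).$$
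Then $\bsone\{G_z\le x-|z|\}\le H\le\bsone\{G_z\le x+|z|+1\}$. As a function of any one coordinate, $H$ and its first three derivatives are $O(1)$.

Replace $Y_i$ by $\epsilon_iY_i$ for $i=1,\dots,R$ in turn. Given the other coordinates, each replacement changes the expectation of $H$ by $-\e\psi(Y_i)$, where $\psi$ is the odd part of $H$ in coordinate $i$. Lemma~\ref{lem:odd} and $\theta\le1$ give
$$|\e H(\bsY)-\e H(\bsY^*)|\lesssim RL^{1/2}\delta^{1+\theta/6}=L^{1/2}R^{\theta/10-\theta/6+\theta^2/60}\le LR^{-\theta/20}.$$

\emph{Conclusion.} Let $\rho=\xi\sqrt{R\delta}+2|z|+2$. By the last two paragraphs, the distribution functions of $G_z(\bsX/\tau)$ and $G_z(\bsX^*/\tau)$ at $x$, and their left limits, all lie between
$$\Pr(G_z(\bsY^*)\le x-\rho)-O(\mathcal E)\qquad\text{and}\qquad\Pr(G_z(\bsY^*)\le x+\rho)+O(\mathcal E).$$
Since $\sqrt{R\delta}=R^{\theta/20}$, Lemma~\ref{lem:anti} shows that these bounds differ by $O(\mathcal E)$. The claim follows because $G_z(\bsy/\tau)=G_z(\bsy)/\tau$.
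\end{proof}

We now deduce coverage. The passage from median bias to intervals is as in \cite{pan,hulc}, and the treatment of Student's statistic under symmetry goes back to Efron \cite{efron}.

\begin{corollary}\label{cor:cover}
In the setting of Theorem~\ref{thm:main}, the following hold.
\begin{itemize}
\item[(a)] The ordered means of $r$ independent batches of $R$ replicates satisfy, for $1\le\ell<u\le r$,
$$\Bigl|\Pr\bigl(\mu\in[\bar\mu^{(\ell)},\bar\mu^{(u)}]\bigr)-2^{-r}\sum_{i=\ell}^{u-1}\binom ri\Bigr|\le2rA_0\mathcal E.$$
\item[(b)] Let $\bar\mu$ and $\hat\sigma^2$ be the sample mean and variance of $R\ge2$ replicates. For $z\ge1$ and $z_R=z\sqrt{R/(R-1+z^2)}$,
$$\Pr\bigl(|\bar\mu-\mu|>z\hat\sigma/\sqrt R\bigr)\le6.36\,(1-\Phi(z_R))+2A_z\mathcal E,$$
where $\Phi$ is the standard normal distribution function.
\end{itemize}
\end{corollary}

\begin{proof}
(a) By symmetry, $\Pr(G_0(\bsX^*)<0)\le1/2\le\Pr(G_0(\bsX^*)\le0)$. So $\Pr(\bar\mu<\mu)$ and $\Pr(\bar\mu\le\mu)$ are both within $A_0\mathcal E$ of $1/2$. The interval misses $\mu$ exactly when fewer than $\ell$ batch means are at most $\mu$, or at least $u$ are below $\mu$. These events are disjoint, and each probability is within $rA_0\mathcal E$ of its $\mathrm{Bin}(r,1/2)$ value.

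(b) The event equals $\{G_{z_R}(\bsX)>0\}\cup\{G_{-z_R}(\bsX)<0\}$. Apply Theorem~\ref{thm:main} to each part and condition on $\bsX$. Then use the bound $\Pr(\sum_i\epsilon_ia_i\ge x)\le3.18\,(1-\Phi(x))$, valid whenever $\sum_ia_i^2\le1$ \cite{bentkus}.
\end{proof}

For $z=2.42$, the first term in (b) is below $0.05$ once $R$ is large.

\begin{corollary}\label{cor:asymp}
If $f$ has order $\beta$, there is a $B$ such that for $R\ge m^B$, Corollary~\ref{cor:cover} holds with $\mathcal E=O(1/m)$. If also $R=n^{o(1)}$, and $r$ and $z$ are fixed, both intervals have length $O_p((nR)^{-\beta-1/2+\varepsilon})$ for every $\varepsilon>0$.
\end{corollary}

\begin{proof}
Take $K=\lceil m^{(2A+2)/\beta}\rceil$, with $A$ from Definition~\ref{def:order}. Then $\sigma_m(Kn)/\sigma_m(n)\lesssim m^{-2}$, and $\Lambda+\Gamma K$ is bounded by a power of $m$. This proves the first claim.

Next let $T$ index the $\lfloor n/(mR)\rfloor$ largest coefficients with $\bsk\ne\bszero$. With probability at least $1-r\Gamma/m$, we have $Z(\bsk)=0$ on $T$ in all $rR$ replicates. The errors then come only from the other frequencies. The expected sum of squares of those contributions is at most $rR\Gamma\sigma(|T|)^2/n\le n^{-2\beta-1+o(1)}$. Each interval length is at most a constant times the root sum of squares of the errors.
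\end{proof}

\begin{remark}
Under CRD, the first term of \eqref{eqn:E} depends on neither $n$ nor $s$. So any sequence $R\to\infty$ suffices if $\sigma(K)>0$ for all $K$ and
\begin{equation}\label{eqn:doubling}
\lim_{A\to\infty}\ \limsup_{K\to\infty}\ \sigma(AK)/\sigma(K)=0.
\end{equation}
\end{remark}

\begin{remark}\label{rmk:sharp}
Take RLS with $s=1$ and $t=0$, and let $f$ be the indicator of $[0,a)$. Then $n(\hat\mu-\mu)$ is a centered Bernoulli variable whose parameter $p$ is the fractional part of $na$.

If $a=1/3$, then $|\hat f(k)|=2^{1-\lceil k\rceil}/3$ for $k\ge1$, so $f$ has order $1/2$. But $\Pr(\bar\mu\le\mu)$ is a multiple of $3^{-R}$, and cannot tend to $1/2$ for fixed $R$.

If $a=\sum_{j\ge1}2^{-j!}$ and $m=j!$, then $0<p\le2n^{-j}$. For any $R$ polynomial in $n$, with probability tending to one along these $m$, all replicates are equal to the same wrong value. So some hypothesis on $f$ is needed.
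\end{remark}

\section{Integrands of finite smoothness}\label{sec:examples}

In this section $a,b,\phi\in C^\infty(\real^s)$. We write $y_+^\gamma=y^\gamma\bsone\{y>0\}$, so $\gamma=0$ gives a jump and $\gamma=1$ a kink. Implied constants may depend on $f$, $s$ and the bound on $t$.

\begin{theorem}\label{thm:examples}
The following hold under both schemes, with exceptional sets that do not depend on the nets.
\begin{itemize}
\item[(a)] Let $\mathcal X$ be $H^\alpha$ or $C^\alpha$ with $\alpha>0$ and $\beta=\alpha/s$, or $H^\alpha_{\mathrm{mix}}$ with $\beta=\alpha\in\natu$. There is a Gaussian random element $f^*$ of $\mathcal X$ such that, for every $f_0\in\mathcal X$, the function $f_0+f^*$ has order $\beta$ almost surely.
\item[(b)] If $\bsx^*\in[0,1]^s$, $a(\bsx^*)\ne0$, and $\gamma>-s/2$ is not an integer, then $b+a\,|\bsx-\bsx^*|^\gamma$ has order $\gamma/s+1/2$.
\item[(c)] Let $s\ge4$, $\gamma\ge0$ and $q(\bsx)=q_0+\sum_j(q_jx_j+q_j'x_j^2)$. For Lebesgue-almost every $q$ such that $\phi+q$ has a zero in $(0,1)^s\cap\{a\ne0\}$, the function $b+a\,(\phi+q)_+^\gamma$ has order $(2\gamma+1)/(2s)$.
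\end{itemize}
\end{theorem}

Part (a) says that almost every element of $\mathcal X$ has order $\beta$, in the sense of prevalence \cite{prevalence}. By Fubini's theorem, part (c) covers the indicator of almost every ellipsoid whose boundary meets the open cube. The resulting exponent $1/2+1/(2s)$ agrees with the root mean square error bound for discontinuous integrands in \cite{hewang}.

\begin{proof}[Proof of part (a)]
Lemma~\ref{lem:sparse} gives the upper bound for every element of $\mathcal X$. Let $s'=s$ in the isotropic cases and $s'=1$ in the mixed case. Fix $\zeta\in C_c^\infty((0,1/2)^{s'})$ with integral $1$, and put
$$f^*(\bsx)=\sum_{J\ge1}J^{-2}2^{-\alpha J}\sum_{\bsh\in\{0,\dots,2^J-1\}^{s'}}\xi_{J,\bsh}\,\zeta(2^J\bsx_{1:s'}-\bsh),$$
with independent standard normal $\xi_{J,\bsh}$. Level $J$ has norm $\lesssim J^{-2}\max_{\bsh}|\xi_{J,\bsh}|$ in $\mathcal X$. This is almost surely $O(J^{-3/2})$, so the series converges.

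For $\bsk\in B_{J+1,s'}$, the function $\wal_{\bsk}$ is constant on the support of each level-$J$ bump, and these constants form a Hadamard matrix. Hence, given the other levels, the coefficients of $f_0+f^*$ in this block are independent normal variables with standard deviation $v_J=J^{-2}2^{-\alpha J-s'J/2}$. Each exceeds $v_J/10$ in modulus with probability at least $0.9$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely at least half of them do so for every large $J$.

By Lemma~\ref{lem:basic}(b), the block is active for some $J$ with $4n\le2^{s'J}\lesssim n$. Thus $\sigma_m(n)\ge\sqrt n\,v_J/10\gtrsim m^{-2}n^{-\alpha/s'}$.
\end{proof}

For (b) and (c) we must show that many active coefficients are large. We do this by duality. Fix $d\in\natu$ and let $\chi=\wal_{(2^d-1,\dots,2^d-1)}$. For smooth $F$, the integral $\int F\chi$ is a nonzero constant times an average of $\partial_1^d\cdots\partial_s^dF$ with nonnegative weights \cite{suzuki}; see also \cite[Lemma 2]{pan}. In particular, $\chi$ is orthogonal to polynomials of degree less than $d$.

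Let $N=2^J$ and $\mathcal G=\{0,1/N,\dots,1-1/N\}^s$, and define
$$U(\bsc)=\int_{[0,1]^s}f(\bsc+\bsy/N)\chi(\bsy)\rd\bsy,\qquad\bsc\in\mathcal G.$$
Inner products, norms and Walsh coefficients on $\mathcal G$ refer to the uniform probability measure. Norms of coefficient vectors are unnormalized. For any piecewise polynomial $P_J$ as in Lemma~\ref{lem:sparse}(a), we have $\|U\|_2\le\|f-P_J\|_2$.

\begin{lemma}\label{lem:dual}
If $B_{J+d,s}$ is active, then for every $v:\mathcal G\to\real$,
$$|\langle U,v\rangle|\le\sigma_m(n)\|v\|_2+n^{1/4}\|U\|_2\|\hat v\|_4.$$
\end{lemma}

\begin{proof}
The numbers $\hat U(\bsk)=\hat f(\bsk+N(2^d-1,\dots,2^d-1))$ are coefficients of $f$ in $B_{J+d,s}$. In $\langle U,v\rangle=\sum_{\bsk}\hat U(\bsk)\hat v(\bsk)$, apply H\"older's inequality to the $n$ terms with the largest $|\hat U(\bsk)|$, and Cauchy--Schwarz to the rest.
\end{proof}

It remains to find a test function $v$ that correlates with $U$ and has a flat Walsh spectrum. For (b), a point mass works (Appendix~\ref{app:point}). For (c), we use a function that oscillates across the hypersurface. Its spectrum is flat because a quadruple with digitwise sum zero rarely satisfies a linear and a quadratic real equation at once (Appendix~\ref{app:kink}).

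\section{Single replicates and limit laws}\label{sec:single}

Remark~\ref{rmk:sharp} shows that batching is needed in general. Here we give two settings of finite smoothness in which $R=1$ suffices, so that the intervals of \cite{pan} apply unchanged. The second also yields the limiting distribution.

The first setting includes Mat\'ern processes of every smoothness.

\begin{theorem}\label{thm:gauss}
Let $f$ be a centered Gaussian process with continuous paths. Suppose its reproducing kernel Hilbert space $\mathcal H$ is, up to an equivalent norm, $H^\alpha$ with $\alpha>s/2$ or $H^\alpha_{\mathrm{mix}}$ with $\alpha\in\natu$. Under either scheme there is a $c>0$ such that, for almost every path,
$$\Pr(\hat\mu<\mu\mid f)=\Pr(\hat\mu\le\mu\mid f)=1/2+O(n^{-c}).$$
\end{theorem}

\begin{proof}
Let $\rho=\alpha/s$ in the first case and $\rho=\alpha$ in the second, so $\rho>1/2$. Given the points, $\hat\mu-\mu$ is a centered normal variable. Its standard deviation is the worst-case error over the unit ball of $\mathcal H$, which is $\gtrsim n^{-\rho}$ for any $n$ points \cite{novak}. In particular, ties have probability zero.

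Put $\eta=1/(8\rho)$ and $K=\lceil n^{1-\eta}\rceil$. Let $Q$ be the projection onto the frequencies outside the set $T_K$ of Lemma~\ref{lem:sparse}, and let $\Sigma$ be the covariance operator of $f$ on $L^2$. That lemma gives $\|Q\Sigma Q\|\lesssim K^{-2\rho}(\log K)^A$. Applied with other values of $K$, it also bounds the $i$th eigenvalue of $\Sigma$, and hence of $Q\Sigma Q$, by $O(i^{-2\rho}(\log i)^A)$. The Hilbert--Schmidt norm therefore satisfies $\|Q\Sigma Q\|_{\mathrm{HS}}\lesssim K^{1/2-2\rho}m^A$.

Take two independent randomized nets, and let $V$ be the covariance, over $f$, of their errors on $Qf$. By orthogonality of the signs,
$$\e V^2=\sum_{\bsk,\bsk'\in\natu_*^s\setminus T_K}\pi_{\bsk}\pi_{\bsk'}\mathrm{Cov}(\hat f(\bsk),\hat f(\bsk'))^2\le(\Gamma/n)^2\|Q\Sigma Q\|_{\mathrm{HS}}^2.$$
Except with probability at most $2\Gamma K/n$, both nets have the same error on $f$ as on $Qf$. So the correlation $\varrho$ of their errors on $f$ satisfies
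$$\e|\varrho|\lesssim K/n+n^{2\rho-1}K^{1/2-2\rho}m^A\lesssim n^{-\eta}.$$
Let $b_m(f)=\e[\mathrm{sign}(\hat\mu-\mu)\mid f]$. The arcsine formula for two normal variables gives $\e b_m(f)^2=(2/\pi)\e\arcsin\varrho\le\e|\varrho|$. By the Borel--Cantelli lemma, $b_m(f)=O(n^{-\eta/3})$ almost surely.
\end{proof}

For smooth integrands, Pan \cite[Section 6]{pan} conjectured that the variables $Z(\bsk)$ and $S(\bsk)$ can asymptotically be replaced by independent ones. We prove a version of this for finite smoothness. Define
$$\Xi=\sum_{i=1}^R\sum_{\bsk\in\natu_*^s}Z_i'(\bsk)S_i'(\bsk)\hat f(\bsk),$$
where the $Z_i'(\bsk)$ are Bernoulli$(1/n)$, the $S_i'(\bsk)$ are uniform signs, and all are independent. Order the digits $(j,\ell)$ by $\ell$ and then by $j$. Among the $K$ nonzero frequencies with the largest $|\hat f(\bsk)|$, let $\kappa(K)$ be the largest fraction that have the same last digit.

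\begin{theorem}\label{thm:limit}
Under CRD, assume \eqref{eqn:doubling} and $n/R\to\infty$. Suppose that either $R\to\infty$ or $\lim_{K\to\infty}\kappa(K)=0$. Then
$$\sup_x\Bigl|\Pr\Bigl(\sum_{i=1}^RX_i\le x\Bigr)-\Pr(\Xi\le x)\Bigr|\to0\qquad\text{and}\qquad\sup_x\Pr(\Xi=x)\to0.$$
Suppose further that the $K$th largest modulus $a_K$ of the coefficients is regularly varying with index $-\beta-1/2$, where $\beta>0$. Then $\sum_iX_i/a_{\lceil n/R\rceil}$ converges in distribution to a nondegenerate symmetric stable law of index $1/(\beta+1/2)$.
\end{theorem}

\begin{proof}
Fix large integers $A_1,A_2$. Let $K=\lceil A_1n/R\rceil$, and let $T$ index the $A_2K$ largest coefficients. Let $T_a$ be the part of $T$ with last digit $a$, and put $\delta_a=|T_a|/n$.

In one replicate, reveal the matrix rows and shift bits in the order of the digits. Given those before $a$, each $\bsk\in T_a$ has $Z(\bsk)=1$ for exactly one value of the next row. Call $\bsk$ tied if another member of $T_a$ has the same value. The number $\nu_a$ of tied frequencies has mean at most $|T_a|^2/n$.

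Consider the outcome that no member of $T_a$ is selected. It has conditional probability at least $1-\delta_a$ in both the true and the independent model. Likewise, the outcome that only a given untied $\bsk$ is selected, with a given sign, has probability at least $(1-\delta_a)/(2n)$ in both. So the total variation distance at this digit is at most $\delta_a^2+\nu_a/n$. Coupling digit by digit, the contributions of $T$ to $\sum_iX_i$ and to $\Xi$ agree except with probability at most
$$2R\sum_a\delta_a^2\le2R\,\kappa(|T|)\,(|T|/n)^2\to0.$$

Choose $\tau$ with $\sum_T\min(1,\hat f(\bsk)^2/\tau^2)=K$, and let $v^2=RK\tau^2/n\ge A_1\tau^2$. As in \eqref{eqn:scale}, $v^2\ge R\sigma(K)^2/(2n)$ when $A_2$ and $m$ are large. Let $\xi>0$. By \eqref{eqn:esseen} with $\lambda=\tau$, the contribution of $T$ to $\Xi$ lies in any given interval of length $2\xi v$ with probability $O(\xi+A_1^{-1/2})$. In either model, the other frequencies contribute more than $\xi v$ in modulus with probability at most $2\xi^{-2}\sigma(A_2K)^2/\sigma(K)^2$. Letting $m\to\infty$, then $A_2\to\infty$, then $A_1\to\infty$ and $\xi\to0$ proves the first claim.

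For the second, put $k=\lceil n/R\rceil$. The characteristic function of $\Xi/a_k$ is
$$\prod_{i\ge1}\Bigl(1-\frac{1-\cos(\omega a_i/a_k)}n\Bigr)^R\longrightarrow\exp\Bigl(-\int_0^\infty\bigl(1-\cos(\omega y^{-\beta-1/2})\bigr)\rd y\Bigr).$$
The convergence follows from regular variation, with Potter's bounds controlling large $i/k$. The integral is a positive constant times $|\omega|^{1/(\beta+1/2)}$.
\end{proof}

\begin{remark}
Let $f$ be the indicator of $[0,1/3)^s$. Then $|\hat f(\bsk)|=3^{-s}2^{-|\bsell|_-}$ on $B_{\bsell}$, and there are $\asymp i^{s-1}2^i$ frequencies with $|\bsell|_-=i$. So $\sigma(K)\asymp K^{-1/2}(\log K)^{s-1}$. Fixing the last digit fixes one $\ell_j$, which gives $\kappa(K)=O(1/\log K)$ when $s\ge2$. A single CRD replicate is then asymptotically symmetric, in contrast with the one-dimensional example of Remark~\ref{rmk:sharp}.
\end{remark}

\section{Discussion}\label{sec:disc}

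For integrands of any order $\beta$, valid intervals cost only a polylogarithmic number of replicates. They rest on symmetry rather than normality, and Theorem~\ref{thm:limit} shows that normality can fail. This gives a rigorous counterpart to the behavior of Student intervals seen in \cite{lecuyer}.

The bound \eqref{eqn:E} is not numerically useful at practical values such as $R=10$. We have not optimized the exponent $\theta/20$, which deteriorates with $s$ under RLS. We also do not know whether $\Lambda$ can be replaced by a constant under RLS, as it can under CRD.

The order of an integrand cannot be certified from finitely many function values, and parts (a) and (c) of Theorem~\ref{thm:examples} allow null sets of exceptions. Two problems remain for jumps and kinks. One is to cover $s=2$ and $s=3$, where the count in Lemma~\ref{lem:flat} is too weak. The other is to decide whether every strictly convex smooth hypersurface gives an integrand with an order.

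\appendix

\section{Proof of Lemma~\ref{lem:sparse}}\label{app:sparse}

(a) Let $E=\lceil(1+s\beta)J\rceil$, and let $\tilde P_J(\bsx)$ be $P_J$ evaluated at $\bsx$ truncated to $E$ bits. Equivalence of norms on polynomials, applied on each cube, gives
$$\|P_J-\tilde P_J\|_2\lesssim2^{J-E}\|P_J\|_2\lesssim2^{-s\beta J}.$$
On each cube, $\tilde P_J$ is a polynomial of degree less than $d$ in the bits at positions $J+1,\dots,E$. So its frequencies have fewer than $d$ digits beyond position $J$ and none beyond $E$. There are at most $2^{sJ}(sE+1)^d$ such frequencies. Take the largest $J$ for which this number is at most $K$.

(b) Let $\mathcal D$ be a set of digits with at most $\alpha$ in each coordinate, and let $\|\mathcal D\|$ be the sum of their positions. The projection onto the frequencies containing $\mathcal D$ is $\prod_{(j,\ell)\in\mathcal D}(I-\tau_{j\ell})/2$, where $\tau_{j\ell}$ flips bit $\ell$ of $x_j$. At each point this is $\pm2^{-|\mathcal D|}$ times a mixed difference with steps $2^{-\ell}$. Write the difference as an integral of the corresponding derivative. Minkowski's inequality then gives $\sum_{\bsk\supseteq\mathcal D}\hat f(\bsk)^2\lesssim4^{-\|\mathcal D\|}$.

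Group the frequencies by the set $\mathcal D$ of their $\alpha$ leading digits in each coordinate, taking all digits where there are fewer. A group has at most $2^{\|\mathcal D\|/\alpha}$ members, and at most $(i+1)^{\alpha s}$ groups have $\|\mathcal D\|=i$. Keeping the groups with $\|\mathcal D\|\le\alpha J$ uses $O(J^{\alpha s}2^J)$ frequencies and leaves squared error $O(J^{\alpha s}4^{-\alpha J})$. \qed

\section{Proof of Theorem~\ref{thm:examples}(b)}\label{app:point}

Take $d>\gamma+s/2$. On the dyadic cubes of side $1/N$ within distance $1/N$ of $\bsx^*$, let $P_J$ be a Taylor polynomial of $b$. On the others, let it be a Taylor polynomial of $f$, which has error $\lesssim N^{-d}|\bsx-\bsx^*|^{\gamma-d}$. Then $\|U\|_2\le\|f-P_J\|_2\lesssim N^{-\gamma-s/2}$, and Lemma~\ref{lem:sparse}(a) gives the upper bound.

The function $F=\partial_1^d\cdots\partial_s^d|\bsx|^\gamma$ is homogeneous and real analytic away from $\bszero$. Expand $|\bsx|^\gamma=\sum_i\binom{\gamma/2}i|x_1|^{\gamma-2i}(x_2^2+\dots+x_s^2)^i$ near either half of the $x_1$-axis. Since $\gamma$ is not an integer, termwise differentiation shows that $F$ is not identically zero there. So $F$ is nonzero on a dense open cone.

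Hence there is a closed cube $\square$ of side $2$, avoiding $\bszero$ and the zeros of $F$, such that $\bsx^*+\square/N\subseteq[0,1]^s$ for large $N$. This set contains a dyadic cube $\bsc+[0,1/N]^s$, and
$$N^\gamma U(\bsc)=a(\bsx^*)\int_{[0,1]^s}|N(\bsc-\bsx^*)+\bsy|^\gamma\chi(\bsy)\rd\bsy+o(1).$$
The integral is a fixed multiple of an average of $F$ over part of $\square$. Thus $|U(\bsc)|\gtrsim N^{-\gamma}$. Lemma~\ref{lem:dual}, with $v$ the indicator of $\bsc$, gives
$$\sigma_m(n)\ge N^{-s/2}|U(\bsc)|-(n/N^s)^{1/4}\|U\|_2.$$
By Lemma~\ref{lem:basic}(b) we can choose $J$ so that the block is active and $N^s/n$ is bounded but exceeds a sufficiently large constant. Then $\sigma_m(n)\gtrsim n^{-\gamma/s-1/2}$. \qed

\section{Proof of Theorem~\ref{thm:examples}(c)}\label{app:kink}

Let $\mathcal S$ be the set of real functions $\psi(y)=\int\tilde\psi(\omega)e^{\mathrm i\omega y}\rd\omega$ with $\tilde\psi\in C_c^\infty(\real\setminus\{0\})$.

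\begin{lemma}\label{lem:flat}
Let $s\ge4$, let $\psi\in\mathcal S$, and let $\square$ be a cube. Put $v(\bsc)=\bsone\{\bsc\in\square\}\psi(N\phi(\bsc)+Nq(\bsc))$. For almost every $q$, we have $\|\hat v\|_4^4\le J^{3s+2}N^{-s-2}$ for all large $J$.
\end{lemma}

\begin{proof}
Give the coefficients of $q$ independent densities $(1-\cos y)/(\pi y^2)$. This density is positive almost everywhere, and its characteristic function vanishes outside $[-1,1]$. By Markov's inequality and the Borel--Cantelli lemma, it suffices to prove $\e_q\|\hat v\|_4^4\lesssim J^{3s}N^{-s-2}$.

The quantity $\|\hat v\|_4^4$ is the average of $\prod_{i=1}^4v(\bsc_i)$ over the quadruples in $\mathcal G$ with $\bsc_1\oplus\dots\oplus\bsc_4=\bszero$. The $s$ coordinates of a random such quadruple are independent. Let $(x_1,\dots,x_4)$ denote one of them, so that any three of the $x_i$ are independent and uniform on the grid. Define
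$$\Omega=\Bigl\{\omega\in(\operatorname{supp}\tilde\psi)^4:\Bigl|\sum_i\omega_i\Bigr|\le\frac1N\Bigr\},\qquad E_\omega=\Bigl\{\Bigl|\sum_i\omega_ix_i\Bigr|\le\frac1N,\ \Bigl|\sum_i\omega_ix_i^2\Bigr|\le\frac1N\Bigr\}.$$
Inserting the Fourier representation of $\psi$ and averaging over $q$ gives
\begin{equation}\label{eqn:count}
\e_q\|\hat v\|_4^4\lesssim\int_\Omega\Pr(E_\omega)^s\rd\omega.
\end{equation}
On $\Omega$ we have $|\omega_i|\asymp1$. On $E_\omega$, moreover, $\sum_i\omega_iP(x_i)=O(1/N)$ for every polynomial $P$ of degree at most $2$ with bounded coefficients.

Let $\rho$ and $\rho'$ be the largest and smallest distances among $x_1,x_2,x_3$, each rounded up to a power of $2$ in $[1/N,1]$. Call $(\rho,\rho')$ the type of the quadruple. There are $O(J^2)$ types. Fix one, let $p(\omega)$ be the probability that $E_\omega$ occurs with this type, and write
$$h=\min\bigl(\rho',1/(N\rho)\bigr)=2^D/N,\qquad0\le D\le J.$$
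We claim that
\begin{equation}\label{eqn:two}
\int_\Omega p(\omega)\rd\omega\lesssim\frac{2^D}{N^3}\qquad\text{and}\qquad\sup_\Omega p(\omega)\lesssim\frac JN\Bigl(\frac34\Bigr)^D.
\end{equation}

\emph{The first bound.} Fix a quadruple of this type, labeled so that $x_2,x_3$ is the closest pair among the first three points, and fix $\omega_4$. Taking $P(x)=(x-x_1)(x-x_2)$ confines $\omega_3$ to an interval of length $\lesssim\min(1,1/(N\rho\rho'))$. Next, $P(x)=x-x_2$ confines $\omega_1$ to length $\lesssim1/(N\rho)$. These two statements are trivial when $\rho'=1/N$ and $\rho=1/N$ respectively. Finally, $P=1$ confines $\omega_2$ to length $2/N$. So the $\omega$ for which $E_\omega$ holds have volume $\lesssim h/(\rho\rho'N^2)$. The type has probability $\lesssim\rho\rho'$, and Fubini's theorem gives the bound.

\emph{The second bound.} Fix $\omega$ and put $y_i=x_i-x_3$. Eliminating $y_4$ from the two constraints shows that $E_\omega$ implies
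$$Q(y_1,y_2):=\omega_4(\omega_1y_1^2+\omega_2y_2^2)+(\omega_1y_1+\omega_2y_2)^2=O(1/N).$$
The form $Q$ has bounded coefficients and determinant $-\omega_1\omega_2\omega_3\omega_4+O(1/N)$. For large $N$, the real triples in $[0,1]^3$ with $Q=O(1/N)$ therefore have volume $O(J/N)$.

Reveal the first $J-D$ bits of the $x_i$, which locate them in dyadic intervals of length $h$. Suppose these bits can be completed to a quadruple of the given type in $E_\omega$. Since $h^2\le\rho h\le1/N$, we then have $Q=O(1/N)$ on the entire product of the first three intervals. So a completion exists with probability $O(J/N)$.

Now consider the last $D$ bits. Two of the $\omega_i$ have the same sign, and by symmetry of the law of these bits we may call them $\omega_1,\omega_2$. Reveal $x_3$ and $x_4$, and hence $x_1\oplus x_2$. The number $D'$ of the last $D$ positions at which $x_1$ and $x_2$ agree is $\mathrm{Bin}(D,1/2)$. Reveal also the bits of $x_1$ at the other positions. There remain $2^{D'}$ equally likely completions, and their values of $\sum_i\omega_ix_i$ are at least $|\omega_1+\omega_2|/N$ apart. So the linear constraint holds with probability $\lesssim\e2^{-D'}=(3/4)^D$. This proves \eqref{eqn:two}.

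It follows that
$$\int_\Omega p(\omega)^s\rd\omega\lesssim J^{s-1}N^{-s-2}\bigl(2(3/4)^{s-1}\bigr)^D\le J^{s-1}N^{-s-2},$$
because $s\ge4$. Summing over types by Minkowski's inequality bounds \eqref{eqn:count} by $O(J^{3s}N^{-s-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(c)]
\emph{Exceptional sets.} The set $\mathcal S$ is dense in $C_0(\real)$, because $C_c^\infty(\real\setminus\{0\})$ is dense in $L^1$ and Fourier transforms of $L^1$ functions are dense in $C_0$. Fix a countable dense subset $\mathcal S_0$. Write $\varphi=\phi+q$. For almost every $q$ the following hold.
\begin{itemize}
\item[(i)] The conclusion of Lemma~\ref{lem:flat} holds for all $\psi\in\mathcal S_0$ and all cubes with rational vertices.
\item[(ii)] Zero is a regular value of $\varphi$.
\item[(iii)] At almost every point of the hypersurface $\varphi=0$, the gradient has no zero entry and $\partial_1\varphi/\partial_2\varphi$ is irrational.
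\end{itemize}
Property (ii) is Sard's theorem. For (iii), Fubini's theorem shows that for almost every $q$ the gradient condition fails only on a Lebesgue-null set, which does not depend on $q_0$. By the coarea formula, this set has surface measure zero in almost every level set.

Fix such a $q$. By hypothesis we can choose $\bsx^*\in(0,1)^s$ with $\varphi(\bsx^*)=0$ and $a(\bsx^*)\ne0$ whose gradient $\bsg=\nabla\varphi(\bsx^*)$ is as in (iii).

\emph{Upper bound.} Take $d\ge\gamma+2$. On the dyadic cube with corner $\bsc$, let $P_J$ be a Taylor polynomial of $f$ if $N|\varphi(\bsc)|$ exceeds a large constant, and of $b$ otherwise. Away from the hypersurface, the derivatives of $f$ of order $d$ are $O(|\varphi|^{\gamma-d})$. So on this cube
\begin{equation}\label{eqn:decay}
|U(\bsc)|\le\sup|f-P_J|\lesssim N^{-\gamma}(1+N|\varphi(\bsc)|)^{-2}.
\end{equation}
By (ii), the number of $\bsc\in\mathcal G$ with $N|\varphi(\bsc)|\le y$ is $O(yN^{s-1})$ for $y\ge1$. Hence $\|U\|_2\le\|f-P_J\|_2\lesssim N^{-\gamma-1/2}$, and Lemma~\ref{lem:sparse}(a) gives the upper bound. The same count shows that $\|v\|_2\lesssim N^{-1/2}$ for each $v$ in Lemma~\ref{lem:flat}.

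\emph{The local profile.} Define
$$\Psi(y)=a(\bsx^*)\int_{[0,1]^s}(y+\bsg\cdot\bsy)_+^\gamma\chi(\bsy)\rd\bsy.$$
This function is continuous, vanishes for large negative $y$, and is $O(y^{-2})$ as $y\to\infty$. Its two-sided Laplace transform at $\lambda>0$ is a nonzero multiple of $\lambda^{-\gamma-1}\int e^{\lambda\bsg\cdot\bsy}\chi(\bsy)\rd\bsy$. The last integral is a product of $s$ entire functions of $\lambda$, none identically zero because no $g_j$ vanishes. So there are an open interval $I$ and a constant $c>0$ with $|\Psi|\ge2c$ on $I$.

Let $0<\varepsilon<c$, and choose $\psi\in\mathcal S_0$ with $\|\psi-\Psi\|_\infty\le\varepsilon$. Let $\square$ be a rational cube of side $\eta$ that contains the ball of radius $\eta/3$ about $\bsx^*$. For $\bsc\in\square$,
$$N\varphi(\bsc+\bsy/N)=N\varphi(\bsc)+\bsg\cdot\bsy+O(\eta+1/N),$$
uniformly for bounded $\bsy$. If $\eta$ is small and $N$ is large, it follows that
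\begin{equation}\label{eqn:profile}
|N^\gamma U(\bsc)-\Psi(N\varphi(\bsc))|\le\varepsilon\qquad\text{for all }\bsc\in\square\cap\mathcal G.
\end{equation}
Indeed, the expansion gives this where $N|\varphi(\bsc)|$ is at most a large constant. Elsewhere both terms are small, by \eqref{eqn:decay} and the decay of $\Psi$.

\emph{Correlation.} There are constants $A_1,A_2>0$, independent of $\varepsilon$ and $\eta$, such that for small $\eta$ and large $N$,
\begin{equation}\label{eqn:sums}
\sum_{\bsc\in\square}|N^\gamma U(\bsc)|\le A_1(\eta N)^{s-1},\qquad\sum_{\bsc\in\square}|N^\gamma U(\bsc)|^2\ge A_2(\eta N)^{s-1}.
\end{equation}
To see this, note that along a grid line in the first coordinate direction, $N\varphi$ moves in steps close to $g_1$. The first bound then follows from \eqref{eqn:decay}.

The same observation gives $\gtrsim(\eta N)^{s-1}$ grid points $\bsc'$ within $\eta/4$ of $\bsx^*$ with $|N\varphi(\bsc')|\le2|g_1|$. Since $g_1/g_2$ is irrational, there is a fixed finite set of integer vectors $\bsh$ such that, for each $|y|\le2|g_1|$, some $y+\bsg\cdot\bsh$ lies in the middle half of $I$. So each $\bsc'$ has a neighbor $\bsc=\bsc'+\bsh/N$ in $\square$ with $N\varphi(\bsc)\in I$. There $|N^\gamma U(\bsc)|\ge c$ by \eqref{eqn:profile}. Each $\bsc$ arises boundedly often, which proves the second bound.

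Take $\varepsilon\le A_2/(4A_1)$, and let $v$ be as in Lemma~\ref{lem:flat}. Since $|v-N^\gamma U|\le2\varepsilon$ on $\square$, \eqref{eqn:sums} yields
$$\langle U,v\rangle\ge N^{-s-\gamma}(A_2-2\varepsilon A_1)(\eta N)^{s-1}\gtrsim N^{-\gamma-1}.$$

\emph{Lower bound.} By Lemma~\ref{lem:basic}(b), choose $J$ with $B_{J+d,s}$ active and $N^s\asymp m^{3s+3}n$. Lemmas~\ref{lem:dual} and~\ref{lem:flat} give
$$N^{-\gamma-1}\lesssim\sigma_m(n)N^{-1/2}+m^{-1/4}N^{-\gamma-1}.$$
For large $m$, therefore, $\sigma_m(n)\gtrsim N^{-\gamma-1/2}\asymp(m^{3s+3}n)^{-(2\gamma+1)/(2s)}$.
\end{proof}

\end{document}
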